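\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\setlist[enumerate]{label=(\roman*)}

\title[Bed and friction of an ice sheet]{Generic uniqueness of the bed and the basal friction of a Stokes ice sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
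We study the recovery of both the bed topography and the basal friction of a three-dimensional ice sheet from one observation of its surface velocity. We work with classical solutions of the full Stokes system, with Newtonian or regularised Glen rheology. We show that any impermeable surface with isotropic friction lies in the zero set of an explicit differential polynomial of the velocity. We then prove that, for every bed and friction coefficient and almost every analytic surface elevation, the true bed is the shallowest one compatible with the velocity on an arbitrarily small patch. If the true bed is nowhere analytic, it is the only compatible bed, and the friction is determined as well. No thickness measurement is used. For analytic beds we obtain local H\"older stability, and an algebraic posterior contraction rate at almost every parameter under the prior. Examples show that exceptional surfaces exist and that uniqueness fails for plane flows.
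\end{abstract}

\maketitle

\section{Introduction}

Ice sheet models depend on two fields that are hard to observe: the elevation of the bed and the friction between the bed and the ice. The elevation and velocity of the upper surface, on the other hand, are measured by satellites. A bump in the bed and a patch of high friction both leave a mark on these data. This paper addresses the question of whether the two can be told apart.

If one of the two fields is known, the problem is well studied. Recovering the friction on a known bed is an inverse Robin problem \cite{AG}. Uniqueness and logarithmic stability for Stokes flows are treated in \cite{BEG,BCD}, and Bayesian convergence rates for a scalar model in \cite{RSGK}. An unknown boundary with a no-slip condition is determined by one measurement \cite{ACFKO,Bal}. For the bottom of an inviscid fluid see \cite{LR}.

When both the boundary and its coefficient are unknown, the basic results concern the Laplace equation. There one measurement does not suffice \cite{CK}, while two suitably chosen ones give uniqueness \cite{Bac,PP} and logarithmic stability \cite{Sin}. See \cite{NN} for a Bayesian treatment. These results do not carry over to ice sheets. The Stokes system has no maximum principle, and a glacier is driven by gravity alone, so a second experiment is not available.

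Joint inversions are nevertheless carried out in glaciology. The linear theory of small perturbations of a slab of given thickness indicates that the two effects can be separated \cite{Gud,GR}. Methods of this kind have been applied to Thwaites Glacier \cite{O22} and used to map the bed of Antarctica \cite{O26}. In the shallow ice approximation, reconstruction methods are given in \cite{MdB,McG}. The second of these gives numerical evidence of uniqueness along a flow line when the thickness is known at one point. To our knowledge, no uniqueness theorem for the joint problem has been available in the full Stokes model, even for constant viscosity.

We show that uniqueness is false in general and true generically. An isotropic sliding law makes the basal drag parallel to the basal velocity, whatever the friction coefficient is. Together with impermeability, this gives two equations for one unknown surface in three dimensions. Their compatibility condition is $F[u]=0$, for an explicit polynomial $F$ in the velocity $u$ and its first two derivatives. Our main step is to prove that, for almost every surface elevation, no surface inside the ice satisfies the two equations. The bed is then the first such surface that one meets when the flow is continued downwards from the data. This leads to Theorem \ref{thm:unique}, in which the competing beds are arbitrary $C^1$ graphs with arbitrary isotropic sliding laws. Theorem \ref{thm:bayes} gives the consequences for Bayesian inversion.

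Several of our tools come from earlier work. Proving a generic property by showing that a shape derivative cannot have finite rank is a method of Henry \cite{Hen}. Second shape derivatives for the Stokes system are used in \cite{CKL}. Nowhere analytic boundaries are exploited in inverse obstacle problems in \cite{HNS}. Analytic continuation across a hidden boundary is used to obtain H\"older stability in \cite{HY}, and algebraic posterior rates in \cite{RSGK}, in both cases for a scalar Robin coefficient on a known boundary.

Section \ref{sec:problem} describes the model and states the lemmas that we need. They are proved in Appendices \ref{app:forward}, \ref{app:stab} and \ref{app:generic}. Section \ref{sec:main} contains the two theorems, and Section \ref{sec:examples} gives examples of non-uniqueness.

Throughout, $x=(y,z)\in\T^2\times\R$, and analytic means real-analytic. We write $(\nabla u)_{ij}=\partial_ju_i$ and $Du=\sym\nabla u$. A subscript $T$ denotes the tangential part of a vector, or the tangential block of a matrix. The Taylor polynomial of order $k$ of $u$ at $x$ is $j^ku(x)$.

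\section{The inverse problem}\label{sec:problem}

\subsection{Stokes' model}
The ice occupies $\Omega=\{b(y)<z<s(y)\}$, with surface $S=\{z=s\}$, bed $B=\{z=b\}$ and outward unit normal $\nu$. The stress is $\sigma=\tau(Du)-pI$, where $\tau(D)=2\eta(|D|^2)D$. The velocity $u$ and pressure $p$ solve
\begin{equation}\label{eq:stokes}
\begin{aligned}
-\dv\sigma=f,\qquad \dv u&=0 &&\text{in }\Omega,\\
\sigma\nu&=0&&\text{on }S,
\end{aligned}
\end{equation}
together with the sliding condition
\begin{equation}\label{eq:navier}
u\cdot\nu=0,\qquad(\sigma\nu)_T+\beta u=0\qquad\text{on }B.
\end{equation}

\begin{assumption}[Rheology]
The known function $\eta$ is analytic near $[0,\infty)$, with $\eta(t)>0$ and $\eta(t)+2t\eta'(t)>0$ for $t\ge0$. The gravitational force $f\in\R^3$ is a known constant with $f_3\neq0$.
\end{assumption}

The inequalities say that $\tau'(D)$ is positive definite on symmetric matrices. Constant viscosity is allowed, and so is the regularised Glen law $\eta(t)=c(t+\epsilon^2)^{-1/3}$. A mean slope is modelled by tilting $f$.

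\begin{assumption}[Geometry]\label{as:geom}
The unknown $\theta=(b,\beta)$ belongs to $\Theta:=C^4(\T^2)\times C^2(\T^2)$, with $\beta>0$. The known surface satisfies $s>b$ and belongs, for a fixed $r>0$, to the real Hilbert space
\[
\X:=\Big\{s\in L^2(\T^2):\sum_{k\in\mathbb Z^2}e^{r|k|}|\hat s_k|^2<\infty\Big\}.
\]
\end{assumption}

We call such a pair $(s,\theta)$ \emph{admissible} if \eqref{eq:stokes}--\eqref{eq:navier} has a solution in $C^{2,1/2}(\overline\Omega)\times C^{1,1/2}(\overline\Omega)$. Let $\U_\theta\subset\X$ and $\Theta_s\subset\Theta$ be the sections of the admissible set. Let $\Gamma$ be the part of $S$ above an open square, which may be arbitrarily small. The forward map is
\[
\G(\theta):=u|_\Gamma,\qquad\theta\in\Theta_s.
\]

\begin{lemma}[Forward regularity]\label{lem:forward}
\leavevmode
\begin{enumerate}
\item The admissible set is open. On it the solution is unique and depends continuously on $(s,\theta)$. If $\eta$ is constant, every pair satisfying Assumption \ref{as:geom} is admissible.
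\item For fixed $\theta$, the velocity $u_s(x)$ is jointly analytic in $s\in\U_\theta$ and the interior point $x$.
\item A solution of \eqref{eq:stokes} that is locally $C^{2,1/2}\times C^{1,1/2}$ on $\Omega\cup S$ is analytic there. If $(s,\theta)$ is admissible and $\theta$ is analytic, the solution is analytic on $\overline\Omega$.
\item Let two such solutions be defined between $S$ and two continuous beds. If their velocities agree on $\Gamma$, the solutions agree on the intersection of their domains.
\end{enumerate}
\end{lemma}

For nonlinear $\eta$, admissibility is a regularity hypothesis on the flow. For the regularised Glen law it holds, for example, near every parallel-sided slab with constant friction.

\subsection{Sliding surfaces}
A $C^1$ graph $\Sigma=\{z=h(y)\}$ over a nonempty open subset of $\T^2$ is a \emph{sliding surface} for a vector field $u$ if
\begin{equation}\label{eq:sliding}
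u\cdot\nu=0,\qquad\nu\cdot(Du)(u\times\nu)=0\qquad\text{on }\Sigma.
\end{equation}
The second equation says that the shear traction has no component across the flow. It follows from \eqref{eq:navier}, from the nonlinear laws of Weertman or Coulomb type, and from the no-slip condition.

Let $J$ be the matrix of $a\mapsto u\times a$, and let $R=\nabla u-Du$ be the spin. Define
\begin{equation}\label{eq:F}
A=J(Du)J,\qquad \mathring A=(u\cdot\nabla)A-RA+AR,\qquad F[u]=\tr(JA\mathring A).
\end{equation}
Thus $\mathring A$ is the Jaumann derivative of $A$, and $F[u](x)$ is a polynomial in $j^2u(x)$.

\begin{lemma}\label{lem:F}
Let $u$ be analytic on a connected open set containing a sliding surface $\Sigma$.
\begin{enumerate}
\item $F[u]=0$ on $\Sigma$.
\item If $F[u]\not\equiv0$, there is $k\geq1$ such that $\partial_z^jF[u]=0$ on $\Sigma$ for $j<k$, and $\partial_z^kF[u]\neq0$ on a nonempty open part of $\Sigma$. That part is analytic.
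\end{enumerate}
Moreover, $F$ does not vanish identically on divergence-free $2$-jets.
\end{lemma}

We call the flow of an admissible pair \emph{nondegenerate} if
\begin{enumerate}[label=(N\arabic*)]
\item $F[u]\not\equiv0$ in $\Omega$;
\item $u$ has no sliding surface contained in the open set $\Omega$;
\item $u$ does not vanish on any nonempty open subset of $B$.
\end{enumerate}
Property (N3) is already a difficulty when the bed is known, see \cite{BCD}.

A subset of $\X$ is \emph{thin} if it is covered by countably many zero sets of analytic functions, each defined and not identically zero on an open ball. A thin set is meagre. It is also null for every Gaussian measure on $\X$ with full support, such as the law of a periodic squared exponential field. We recall the reason at the end of Appendix \ref{app:generic}.

\begin{lemma}[Generic surfaces]\label{lem:generic}
For every $\theta$, the flow is nondegenerate for all $s\in\U_\theta$ outside a thin set.
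\end{lemma}

\subsection{Analytic beds}
Fix $s$. Let $\mathcal R(M)$ be the set of $\theta\in\Theta_s$ for which $b,\beta$ and $u,p$ extend holomorphically to the complex $1/M$-neighbourhoods of $\T^2$ and $\overline\Omega$, respectively, with all extensions bounded by $M$. These sets increase with $M$ and are closed in $\Theta_s$ by Montel's theorem. By Lemma \ref{lem:forward}(iii), every analytic $\theta\in\Theta_s$ lies in one of them.

\begin{lemma}[Conditional stability]\label{lem:stab}
Let $\theta\in\mathcal R(M)$ satisfy (N1) and (N3). There are $\rho,C,\gamma>0$ such that
\[
\|\tilde b-b\|_\infty+\|\tilde\beta-\beta\|_\infty\le C\|\G(\tilde\theta)-\G(\theta)\|_{L^2(\Gamma)}^\gamma
\]
for all $\tilde\theta=(\tilde b,\tilde\beta)\in\mathcal R(M)$ with $\|\tilde b-b\|_\infty\le\rho$.
\end{lemma}

\section{Uniqueness and Bayesian inversion}\label{sec:main}

\subsection{Uniqueness}
Let $u$ be the flow of an admissible pair. For $\tilde b\in C^1(\T^2)$ with $\tilde b<s$, put $\tilde\Omega=\{\tilde b<z<s\}$ and $\tilde B=\{z=\tilde b\}$. We call $\tilde b$ a \emph{compatible bed} if \eqref{eq:stokes} has a solution $(\tilde u,\tilde p)$, smooth on $\tilde\Omega\cup S$, such that $\tilde u$ is $C^1$ up to $\tilde B$, satisfies \eqref{eq:sliding} there, and equals $u$ on $\Gamma$. A function is \emph{nowhere analytic} if it is analytic on no nonempty open set, as is the case for a Baire generic element of $C^4(\T^2)$.

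\begin{theorem}\label{thm:unique}
For every $\theta=(b,\beta)$ and all $s\in\U_\theta$ outside a thin set, the following hold.
\begin{enumerate}
\item Every compatible bed satisfies $\tilde b\le b$, and $(\tilde u,\tilde p)=(u,p)$ in $\Omega$.
\item If $b$ is nowhere analytic, it is the only compatible bed.
\item If $\tilde b=b$ and $(\tilde u,\tilde p)$ satisfies \eqref{eq:navier} with a continuous coefficient $\tilde\beta$, then $\tilde\beta=\beta$.
\end{enumerate}
In particular, if $b$ is nowhere analytic, then $\G(\tilde\theta)=\G(\theta)$ implies $\tilde\theta=\theta$ for all $\tilde\theta\in\Theta_s$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:generic} it suffices to prove (i)--(iii) for a nondegenerate flow. By Lemma \ref{lem:forward}(iv), the two solutions agree on $\Omega\cap\tilde\Omega$.

(i) Suppose $\tilde b>b$ on a disc. By continuity, $\tilde u$ and $u$ agree to first order on the part of $\tilde B$ above this disc. That part is then a sliding surface for $u$ in $\Omega$, contrary to (N2).

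(ii) Suppose $\tilde b<b$ on a disc. The part of $B$ above it is a sliding surface for $\tilde u$ in $\tilde\Omega$, and $F[\tilde u]\not\equiv0$ by (N1). By Lemma \ref{lem:F}(ii), $b$ is analytic on some open set, which is excluded.

(iii) The tractions agree, so $(\tilde\beta-\beta)u=0$ on $B$. Now use (N3).
\end{proof}

\begin{remark}
There is also a criterion in terms of the data. The proof of Lemma \ref{lem:forward}(iv) shows that $s$ and $u|_\Gamma$ determine $F[u]$ on $\Gamma$. If $F[u]\ne0$ at one point of $\Gamma$, then at most one compatible bed is nowhere analytic. This holds for every admissible pair, and follows by applying the argument for (ii) in both directions.
\end{remark}

\subsection{Contraction of the posterior}
Consider the observations $D_N=(Y_i,X_i)_{i=1}^N$, where
\[
Y_i=\G(\theta_0)(X_i)+\varepsilon_i .
\]
The $X_i$ are uniform on the square that parametrises $\Gamma$, the $\varepsilon_i$ are standard Gaussian vectors in $\R^3$, and all are independent. Let $\Pi$ be any Borel probability measure on $\Theta$. When $\Pi(\Theta_s)>0$ we use the prior $\Pi_s=\Pi(\cdot\,|\Theta_s)$, and denote the posterior by $\Pi_s(\cdot\,|D_N)$.

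\begin{theorem}\label{thm:bayes}
Let $\mu$ be a Gaussian measure on $\X$ with full support. For $\mu$-almost every $s$ with $\Pi(\Theta_s)>0$ and $\Pi_s$-almost every $\theta_0$, the following hold almost surely as $N\to\infty$.
\begin{enumerate}
\item The posterior converges weakly in $\Theta$ to the point mass at $\theta_0$.
\item If $\Pi$ is concentrated on analytic pairs, then for some $\kappa=\kappa(s,\theta_0)>0$,
\[
\Pi_s\big(\|b-b_0\|_\infty+\|\beta-\beta_0\|_\infty>N^{-\kappa}\,\big|\,D_N\big)\to0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The admissible pairs that violate (N1) or (N3) form a Borel set. Those that violate (N2) form a countable union of projections of Borel sets, the extra variable being a $C^1$ function on a closed rational disc. So the degenerate pairs form a universally measurable set. By Lemma \ref{lem:generic} and Fubini's theorem, for $\mu$-almost every $s$ there is a Borel set $K\subset\Theta_s$ of full $\Pi_s$-measure on which all flows are nondegenerate. Parts (i) and (iii) of the previous proof, applied in both directions, show that $\G$ is injective on $K$.

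(i) This is now Doob's theorem \cite[Section 6.2]{GvdV}. Indeed, under the joint law with $\theta_0\sim\Pi_s$, the parameter is a measurable function of the infinite sample. Hence $\Pi_s(E|D_N)\to1_E(\theta_0)$ almost surely for each Borel set $E$.

(ii) The sets $K_M=K\cap\mathcal R(M)$, $M\in\mathbb N$, increase to a set of full measure, and the functions in $\G(K_M)$ are uniformly Lipschitz. Divide the square into $\lfloor N^{1/4}\rfloor^2$ equal cells, and let $\hat G_N$ be the average of the $Y_i$ in each cell (zero if the cell is empty). Put
\[
E_N=\{\theta\in K_M:\|\hat G_N-\G(\theta)\|_\infty>N^{-1/5}\}.
\]
Under the joint law, binomial and Gaussian tail bounds give
\[
\mathbb E\,\Pi_s(E_N|D_N)=\Pr(\theta_0\in E_N)\le C\exp(-cN^{1/10}).
\]
This is summable. So almost surely $\Pi_s(E_N|D_N)\to0$, and $\theta_0\notin E_N$ for large $N$. Together with (i) and its proof, this shows that for almost every $\theta_0\in K_M$ and every $\rho>0$ the posterior concentrates on
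\[
\{\theta\in K_M:\|b-b_0\|_\infty\le\rho,\ \|\G(\theta)-\G(\theta_0)\|_\infty\le2N^{-1/5}\}.
\]
Lemma \ref{lem:stab} at $\theta_0$ gives the claim for any $\kappa<\gamma/5$.
\end{proof}

\section{Examples of non-uniqueness}\label{sec:examples}

\subsection{A flat surface}
Let $\eta$ be constant, $s=0$ and $f=(f_1,0,f_3)$ with $f_1>0$. For $U_0>0$ put
\[
u=(U(z),0,0),\qquad U(z)=U_0-\frac{f_1z^2}{2\eta},\qquad p=f_3z .
\]
This solves \eqref{eq:stokes}. Let $b=b(y_2)$ be any $C^4$ function with $b<0$ and $U(b)>0$. Then \eqref{eq:navier} holds with
\[
\beta=\frac{f_1|b|}{U(b)\sqrt{1+(b')^2}}>0.
\]
All these beds give the same surface velocity, and many of them are nowhere analytic. So the exceptional set in Theorem \ref{thm:unique} cannot be removed.

\subsection{Plane flows}
Let $f_2=0$, and let $(s,\theta)$ be admissible and independent of $y_2$. By uniqueness, the flow is independent of $y_2$ and $u_2=0$. Since there is no flux through $B$, it has a periodic stream function. Suppose that $u$ has no zero on $B$. Then the streamlines just above $B$ are periodic analytic graphs. On each of them \eqref{eq:navier} holds with $\tilde\beta=-u\cdot\sigma\nu/|u|^2$, which is close to $\beta$ and hence positive. Every such flow therefore has a continuum of admissible parameters with the same data. The third dimension is essential to Theorem \ref{thm:unique}.

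\section{Conclusions}
For almost every surface, one patch of surface velocity determines a nowhere analytic bed and its friction among all competitors, and identifies any bed as the shallowest compatible one. Some questions remain. For an analytic true bed we have not excluded a deeper competitor, although its flow would have to be degenerate. The H\"older exponent in Lemma \ref{lem:stab} is not explicit. Finally, our proofs do not cover the unregularised Glen law, which is singular where the strain rate vanishes.

\appendix

\section{Forward regularity}\label{app:forward}

Let $\sC(x)$ be a field of symmetric positive definite maps on symmetric matrices. We use the linear system
\begin{equation}\label{eq:lin}
\dv\sigma[v,q]=0,\qquad\dv v=0,\qquad\text{where }\sigma[v,q]=\sC Dv-qI.
\end{equation}
It is elliptic in the sense of Douglis and Nirenberg. The traction, sliding and Dirichlet conditions satisfy the complementing condition, because the energy identity excludes decaying solutions of the frozen half-space problems. We can therefore use the Schauder estimates of \cite{ADN}. We also use the theorem that classical solutions of analytic elliptic systems are analytic in the interior, and up to analytic parts of the boundary carrying analytic complementing conditions \cite[Sections 6.6--6.8]{Mor}.

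\begin{lemma}\label{lem:cauchy}
Let $\sC$ be analytic near a point $x_0$ of an analytic graph $\Sigma=\{z=h(y)\}$, and let $n=(-\nabla h,1)$.
\begin{enumerate}
\item For analytic Cauchy data $(v,\sigma[v,q]n)$ on $\Sigma$, system \eqref{eq:lin} has a unique analytic solution near $x_0$. On some complex neighbourhood of $x_0$, it is bounded by a constant times the supremum of the data on a given complex neighbourhood. The constant and the first neighbourhood depend only on the second, on the ellipticity constant, and on the domains and bounds of the holomorphic extensions of $\sC$ and $h$.
\item The values on $\Sigma$ of $v$ and $(\partial_zv)_T$ can be prescribed as arbitrary analytic germs.
\item Every divergence-free $2$-jet at $x_0$ is the jet of a local solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $(y,\zeta)$ with $\zeta=z-h(y)$. Put $P=\partial_yv$, $a=\partial_\zeta v$ and $\mathfrak t=\sigma[v,q]n$, so that $\nabla v=(P,0)+a\otimes n$. The linear map
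\[
(a,q)\mapsto\big(a\cdot n,\ (\sC\sym(a\otimes n))n-qn\big)
\]
is invertible. Indeed, if both entries vanish, multiplying the second by $a$ gives $\sym(a\otimes n)=0$, so $a=0$ and $q=0$. Hence $\dv v=0$ and the definition of $\mathfrak t$ express $(a,q)$ linearly in terms of $(P,\mathfrak t)$. System \eqref{eq:lin} becomes
\[
\partial_\zeta v=a,\qquad\partial_\zeta P=\partial_ya,\qquad\partial_\zeta\mathfrak t=-\sum_{j=1}^2\partial_{y_j}(\sigma[v,q]e_j).
\]
This first order system preserves the relation $P=\partial_yv$. The linear Cauchy--Kovalevskaya theorem, with its majorant estimate, gives (i).

For (ii), choose $a\cdot n$ so that the divergence vanishes on $\Sigma$, set $q=0$ there, and compute $\mathfrak t$.

For (iii), let $v_0$ be a divergence-free quadratic polynomial. Choose an affine $q_0$ such that $\dv\sigma[v_0,q_0]=0$ at $x_0$. Let $(v,q)$ be the solution with the same Cauchy data on the horizontal plane through $x_0$. For the difference, $P,\mathfrak t,a,q$ and $\partial_\zeta P$ vanish on the plane, and $\partial_\zeta\mathfrak t$ vanishes at $x_0$. So $\partial_\zeta a(x_0)=0$, and $j^2v(x_0)=j^2v_0(x_0)$.
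\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forward}]
(i) Uniqueness of $u$ follows from strict monotonicity of $\tau$ and from $\beta>0$. The condition on $S$ then fixes $p$. The linearised problem is \eqref{eq:lin} with $\sC=\tau'(Du)$. Its bilinear form
\[
\int_\Omega\sC Dv:Dw+\int_B\beta\, v\cdot w
\]
is symmetric, and is coercive on $H^1(\Omega)$ by Korn's inequality. The divergence maps the fields tangent to $B$ onto $L^2(\Omega)$, since they are free on $S$. With Schauder theory, this shows that the linearised boundary problem is an isomorphism from $C^{2,1/2}\times C^{1,1/2}$ onto the corresponding space of data. This settles the case of constant $\eta$.

Near an admissible pair $(s_0,\theta_0)$, pull the problem back by
\begin{equation}\label{eq:diffeo}
x\mapsto x+\big(\chi_S(x)(s-s_0)(y)+\chi_B(x)(b-b_0)(y)\big)e_3+\chi(x)a.
\end{equation}
Here $a\in\R^3$ is small. The smooth cutoffs $\chi_S,\chi_B,\chi$ have disjoint supports, and equal one near the surface, the bed and a given interior point $x_0$. The pulled-back problem is an analytic equation between H\"older spaces. By the implicit function theorem, its solution is analytic in $(s,\theta,a)$. This proves (i).

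(ii) The value of the pulled-back velocity at $x_0$ is $u_s(x_0+a)$. This is the parameter trick, see \cite{Ang}.

(iii) This is the analyticity theorem quoted above.

(iv) The difference of the two solutions solves \eqref{eq:lin} with
\begin{equation}\label{eq:mean}
\sC=\int_0^1\tau'\big((1-t)Du+tD\tilde u\big)\,dt,
\end{equation}
and has zero Cauchy data on $\Gamma$. By (iii) and Lemma \ref{lem:cauchy}(i), it vanishes near $\Gamma$. The intersection of the domains is connected, so it vanishes there.
\end{proof}

\section{Sliding surfaces and conditional stability}\label{app:stab}

\begin{proof}[Proof of Lemma \ref{lem:F}]
(i) Where $u=0$ we have $J=0$ and $F[u]=0$. Elsewhere on $\Sigma$ put $m=u\times\nu/|u|$. Then $J\nu=|u|m$ and $Jm=-|u|\nu$, so $\nu\cdot Am=|u|^2\,\nu\cdot(Du)m=0$. Since $A$ is symmetric and $Au=0$,
\[
A=\lambda_1\,\nu\otimes\nu+\lambda_2\,m\otimes m\qquad\text{on }\Sigma.
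\]
The field $u$ is tangent to $\Sigma$, so its local flow preserves $\Sigma$ and maps tangent planes to tangent planes. Thus $\nu$ is smooth along streamlines. Its derivative along them satisfies $\dot\nu\cdot e=-\nu\cdot(\nabla u)e$ for each tangent vector $e$. Taking $e=m$ gives $\dot m\cdot\nu=-\dot\nu\cdot m=\nu\cdot Rm$. Therefore
\[
\nu\cdot\dot Am=(\lambda_2-\lambda_1)\,\nu\cdot Rm=\nu\cdot(RA-AR)m,
\]
that is, $\nu\cdot\mathring Am=0$. As $\mathring A$ is symmetric, $F[u]=|u|(\lambda_1-\lambda_2)\,\nu\cdot\mathring Am=0$.

(ii) If all $z$-derivatives of $F[u]$ vanished on $\Sigma$, then $F[u]$ would vanish on an open set, hence everywhere. Let $k$ be the first order for which this fails, and apply the analytic implicit function theorem to $\partial_z^{k-1}F[u]$.

For the last claim take $u=(1,\ x_2+x_1x_3,\ -x_3+x_1x_2)$. At the origin $R=0$, $A=\operatorname{diag}(0,1,-1)$ and $\mathring A=e_2\otimes e_3+e_3\otimes e_2$. Hence $F[u](0)=2$.
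\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
We use the following standard consequence of the two-constants theorem and a chain of balls. Let $K$ be a compact connected real set containing a ball $O$. If $g$ is holomorphic and bounded by $2M$ on the complex $\delta$-neighbourhood of $K$, then
\begin{equation}\label{eq:prop}
|g|\le C\|g\|_{L^2(O)}^\gamma\quad\text{on the complex $\delta/2$-neighbourhood of $K$},
\end{equation}
with $C,\gamma>0$ independent of $g$. Below, $C$ and $\gamma$ may change from line to line but do not depend on $\tilde\theta$.

Let $\varepsilon=\|\G(\tilde\theta)-\G(\theta)\|_{L^2(\Gamma)}$. We may assume $\varepsilon\le1$. Take $\rho\le1/(8M)$. Then both solutions are holomorphic on the $1/(2M)$-neighbourhood of $\overline\Omega$. By \eqref{eq:prop} in the variable $y$, the trace of $\tilde u-u$ on $S$ is at most $C\varepsilon^\gamma$ on a fixed complex neighbourhood of $\T^2$. The difference of the solutions has zero traction on $S$ and solves \eqref{eq:lin} with coefficient \eqref{eq:mean}. This coefficient is uniformly elliptic, and is holomorphic and bounded on a neighbourhood independent of $\tilde\theta$. Lemma \ref{lem:cauchy}(i) gives $|\tilde u-u|\le C\varepsilon^\gamma$ on a fixed ball in $\Omega$. By \eqref{eq:prop} and Cauchy's estimates, $\tilde u-u$ and its first two derivatives are at most $C\varepsilon^\gamma$ within distance $\rho$ of $\overline\Omega$.

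Lemma \ref{lem:F}(i) applies to the extension of $\tilde u$, so $F[\tilde u]=0$ on $\tilde B$. Hence
\[
|F[u](y,\tilde b(y))|\le C\varepsilon^\gamma\qquad\text{for all }y.
\]
Apply Lemma \ref{lem:F}(ii) to $B$ and the extension of $u$. After decreasing $\rho$, Taylor's formula gives a disc $O$ such that
\[
|F[u](y,z)|\ge c|z-b(y)|^k\qquad\text{for }y\in O,\ |z-b(y)|\le\rho.
\]
Thus $|\tilde b-b|\le C\varepsilon^\gamma$ on $O$, and $\|\tilde b-b\|_{C^1(\T^2)}\le C\varepsilon^\gamma$ by \eqref{eq:prop}.

It follows that the basal velocities and shear tractions of the two flows, as functions of $y$, differ by at most $C\varepsilon^\gamma$. By (N3) there is a disc on which $|u(y,b(y))|\ge c$. There \eqref{eq:navier} gives $|\tilde\beta-\beta|\le C\varepsilon^\gamma$. One more use of \eqref{eq:prop} completes the proof.
\end{proof}

\section{Generic surfaces}\label{app:generic}

We fix $\theta$ and write $\U=\U_\theta$. From now on \eqref{eq:lin} has the coefficient $\sC=\tau'(Du_s)$. The aim is Lemma \ref{lem:jets}, which says that variations of the surface produce every interior jet that \eqref{eq:lin} allows. A variation of $s$ is one function, while a traction has three components. The usual duality proof of Runge approximation therefore yields only one scalar condition on the adjoint state. We obtain the missing conditions from the second variation.

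\subsection{The surface symbol}
Let $\nu$ be a unit vector. For a symmetric map $E$ of the plane $\nu^\perp$, put
\[
D(E)=E-(\tr E)\,\nu\otimes\nu,\qquad\sT(E)=2\eta(|D(E)|^2)\big(E+(\tr E)I_T\big).
\]
At a point of $S$, the equations $\sigma\nu=0$ and $\dv u=0$ give
\begin{equation}\label{eq:onS}
Du=D(E),\qquad\sigma=\sT(E),\qquad\text{where }E=(Du)_T.
\end{equation}
Consider \eqref{eq:lin} in $\{x\cdot\nu<0\}$ with the constant coefficient $\tau'(D(E))$. For $0\ne\xi\perp\nu$, let $\sN(E;\xi)$ be the matrix that maps the traction of a decaying solution $e^{i\xi\cdot x}V(x\cdot\nu)$ to $V(0)$. By the Lax--Milgram lemma, $\sN$ is Hermitian, positive definite and analytic in $E$. For $E=0$, a direct solution of the Stokes equations gives
\begin{equation}\label{eq:N0}
\sN(0;\xi)=\frac{1}{2\eta(0)|\xi|}\Big(2I-\frac{\xi\otimes\xi}{|\xi|^2}-\nu\otimes\nu\Big).
\end{equation}
Define
\[
Q(E;\xi)=\sT(E)\xi\cdot\sN(E;\xi)\sT(E)\xi.
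\]
Let $\Delta(E)$ be the Gram determinant of the linear map $W\mapsto\partial_EQ(E;\cdot)[W]$, from symmetric $2\times2$ matrices to $L^2$ of the unit circle. This map is injective exactly when $\Delta(E)\neq0$. The function $\Delta$ is analytic. By isotropy it depends only on the eigenvalues of $E$.

\begin{lemma}\label{lem:symbol}
$\Delta(E)\neq0$ for all sufficiently small $E\neq0$.
\end{lemma}

\begin{proof}
The linear part $\sT_0$ of $E\mapsto\sT(E)$ is an isomorphism. For $\xi=(\cos\vartheta,\sin\vartheta)$ write
\[
\xi\cdot\sT_0\xi=t+\operatorname{Re}(de^{-2i\vartheta}),\qquad\xi^\perp\cdot\sT_0\xi=\operatorname{Im}(de^{-2i\vartheta}).
\]
Then $(t,d)\in\R\times\mathbb C$ are linear coordinates for $E$. By \eqref{eq:N0}, the quadratic part $Q_0$ of $Q$ satisfies
\[
2\eta(0)Q_0=t^2+\tfrac32|d|^2+2\operatorname{Re}(tde^{-2i\vartheta})-\tfrac12\operatorname{Re}(d^2e^{-4i\vartheta}).
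\]
The map $(t,d)\mapsto(t^2+\frac32|d|^2,\,td,\,d^2)$ is an immersion away from the origin. If $d\neq0$ this follows from the last two entries, and if $d=0$ from the first two. By homogeneity, $\|\partial_EQ_0[W]\|\ge c|E||W|$. Since $\partial_E(Q-Q_0)=O(|E|^3)$, the lemma follows.
\end{proof}

\subsection{The first variation}
Let $v=u'[\varphi]$ be the derivative of $u_s$ at a fixed point $x$, in the direction $\varphi\in\X$. It solves \eqref{eq:lin} with the homogeneous linearised sliding condition. Put $n=(-\nabla s,1)$, and regard traces on $S$ as functions of $y$. On $S$ the momentum equation reads $\sum_j\partial_{y_j}(\sigma e_j)+(\partial_z\sigma)n=-f$. Differentiating $\sigma n=0$ in $s$ therefore gives
\begin{equation}\label{eq:shape}
\sigma[v,q]n=\sum_{j=1}^2\partial_{y_j}(\varphi\,\sigma e_j)+\varphi f\qquad\text{on }S.
\end{equation}

We use a standard fact from the theory of elliptic boundary problems \cite{Gru}, \cite[Chapter XX]{Hor}. The map $\sigma[v,q]n\mapsto v|_S$ is a classical pseudodifferential operator of order $-1$ on $\T^2$. Its principal symbol is that of the frozen problem, namely $|n|^{-1}\sN(E;\xi_T)$, where $\xi_T$ is the tangential part of $(\xi_1,\xi_2,0)$. It depends smoothly on any parameter on which the coefficients depend smoothly. The parametrix is constructed near $S$, and the rest of the domain contributes a smoothing operator.

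The block $(Dv)_T$ involves only tangential derivatives of $v|_S$. By \eqref{eq:shape}, the map $\varphi\mapsto(Dv)_T$ has order one and principal symbol
\begin{equation}\label{eq:strain}
-|n|^{-1}\sym\big(\xi_T\otimes(\sN\sT\xi_T)_T\big).
\end{equation}
Recall also that if a pseudodifferential operator $P$ satisfies $(P\varphi)(y)=0$ at one point $y$ for all trigonometric polynomials $\varphi$, then its principal symbol vanishes at $y$.

\begin{lemma}\label{lem:dense}
The set $\U^*$ of those $s$ for which $\Delta(E)$ is not identically zero on $S$ is dense in $\U$.
\end{lemma}

\begin{proof}
Suppose that $\Delta(E)=0$ for all $(s,y)\in\V\times\T^2$, where $\V\subset\U$ is a ball. Let $d_1,d_2$ be the eigenvalues of $E$, and put $I_1=d_1+d_2$ and $I_2=d_1^2+d_2^2$. Then $I_1=-\nu\cdot(Du)\nu$ and $I_2=|Du|^2-I_1^2$. Since $\nu$ is an eigenvector of $Du$, its variation does not contribute to the derivatives of $I_1,I_2$ in $s$. Up to multiplication operators, these derivatives are $\tr(Dv)_T$ and $2E:(Dv)_T$.

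Let $\xi_T$ be a unit eigenvector of $E$ for $d_i$. It is an eigenvector of $\sT$ with eigenvalue $T_i$, where
\[
T_1=2\eta\,(2d_1+d_2),\qquad T_2=2\eta\,(d_1+2d_2).
\]
The frozen problem is invariant under reflection of the other tangential direction. Hence $(\sN\xi_T)_T$ is a positive multiple of $\xi_T$. By \eqref{eq:strain}, the derivative of $(I_1,I_2)$ has at this covector the principal symbol
\begin{equation}\label{eq:invar}
-c_iT_i\,(1,2d_i),\qquad c_i>0.
\end{equation}
If $T_1T_2(d_1-d_2)\neq0$ at some $(s,y)$, these two vectors are independent. Then $s\mapsto(I_1,I_2)(s,y)$ is a submersion there, and $\Delta$ vanishes on an open set of matrices. This contradicts Lemma \ref{lem:symbol} and analyticity.

So $(d_1,d_2)$ always lies on one of three lines through the origin. On each line the zeros of $\Delta$ are isolated, by Lemma \ref{lem:symbol}. Thus $I_1$ takes countably many values on $\V\times\T^2$ and is constant. By \eqref{eq:invar}, $T_1=T_2=0$. Hence $Du=0$ and $\sigma=0$ on $S$ for every $s\in\V$.

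Differentiating $Du=0$ shows that $\varphi\mapsto(Dv)_T$ is multiplication by $-(\partial_zDu)_T$. On the other hand, the right side of \eqref{eq:shape} is now $\varphi f$. So this operator has order zero, with symbol $i|n|^{-1}\sym(\xi_T\otimes(\sN(0;\xi_T)f)_T)$. This symbol is odd in $\xi$ and also independent of $\xi$, so it is zero. By \eqref{eq:N0}, $f_T=0$. Thus $f$ is everywhere normal to $S$, and the periodic function $s$ is constant. This cannot hold for all $s\in\V$.
\end{proof}

\subsection{The second variation}
Let $K\subset\Omega$ be a small closed ball. Let $g\in C^{0,1/2}$ be a vector field supported in $K$. Let $g_B\in C^{1,1/2}(B)$ be a tangential field whose support is not all of $B$. Put
\[
L(v)=\int_\Omega g\cdot v+\int_Bg_B\cdot v.
\]
Add $tg$ to the body force, and put $tg_B$ on the right side of the friction law in \eqref{eq:navier}. We use \eqref{eq:diffeo} with $b=b_0$, $a=0$ and $\chi_S=0$ on $K$. The implicit function theorem gives a solution $u_{s,t}$ for small $t$, depending smoothly on $(s,t)$. By elliptic regularity, it is jointly smooth in $(t,x)$ near $S$.

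Let $(w,q)$ be the $t$-derivative of the solution at $t=0$. It solves the linearised problem with loads $g,g_B$ and zero traction on $S$. On $S$ we have $\sum_j\sigma e_j\cdot\partial_{y_j}w=\tau(Du):Dw$, because $\sigma n=0$ and $\dv w=0$. The symmetry of the linearised problem and \eqref{eq:shape} now give
\begin{equation}\label{eq:first}
L(u'[\psi])=\int_{\T^2}\psi\,\big(f\cdot w-\tau(Du):Dw\big)\,dy,\qquad\psi\in\X.
\end{equation}

\begin{lemma}\label{lem:second}
Let $s\in\U^*$. Suppose that $L(u'[\psi])=0$ for all $\psi\in\X$. Suppose also that there is a subspace $\X_0\subset\X$ of finite codimension with
\[
|L(u''[\varphi,\psi])|\le C\|\varphi\|_{L^2}\|\psi\|_{L^2},\qquad\varphi\in\X_0,\ \psi\in\X.
\]
Then $g_B=0$, and $L(v)=0$ for every solution $v$ of \eqref{eq:lin} in a neighbourhood of $K$.
\end{lemma}

\begin{proof}
Let $\Phi(D)=\int_0^{|D|^2}\eta$, so that $\Phi'=\tau$. Define a function on $\T^2$ by
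\[
\mathcal E(s,t)=\big(f\cdot u_{s,t}-\Phi(Du_{s,t})\big)\big|_{z=s(y)}.
\]
The bracket in \eqref{eq:first} is $\partial_t\mathcal E(s,0)$, and that formula holds for all nearby surfaces. Differentiating it gives
\[
L(u''[\varphi,\psi])=\int_{\T^2}\psi\,P\varphi\,dy,\qquad P\varphi=\partial_t\big|_{t=0}\,\partial_s\mathcal E(s,t)[\varphi].
\]
The loads vanish near $S$, so \eqref{eq:onS} and \eqref{eq:shape} hold for each small $t$. With $v=\partial_su_{s,t}[\varphi]$ and $\sigma$ the stress of $u_{s,t}$,
\[
\partial_s\mathcal E[\varphi]=-\sum_j\sigma e_j\cdot\partial_{y_j}v+f\cdot v+\varphi\,\partial_z\big(f\cdot u_{s,t}-\Phi(Du_{s,t})\big).
\]
This is a smooth family in $t$ of operators of order one. Its principal symbol is $|n|^{-1}Q((Du_{s,t})_T;\xi_T)$. Therefore $P$ has order one and principal symbol
\begin{equation}\label{eq:Psymbol}
|n|^{-1}\,\partial_EQ(E;\xi_T)[(Dw)_T].
\end{equation}

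By hypothesis, $\|P\varphi\|_{L^2}\le C\|\varphi\|_{L^2}$ on $\X_0$. This extends to the closure of $\X_0$ in $H^1(\T^2)$, which has finite codimension. Thus $P:H^1\to L^2$ is compact, and \eqref{eq:Psymbol} vanishes. The analytic function $\Delta(E)$ is nonzero on a dense subset of $S$, so $(Dw)_T=0$ on $S$. Differentiating \eqref{eq:onS} in $t$ gives $Dw=0$ on $S$. The first hypothesis and \eqref{eq:first} then give $f\cdot w=0$ on $S$.

Near a critical point of $s$, the vector $f$ is transversal to $S$. Choose orthonormal coordinates $(y',z')$ with the last axis along $f$. Then $S$ is locally a graph over $y'$, and $w|_S=(w'(y'),0)$. The equation $(Dw)_T=0$ becomes $\sym\nabla_{y'}w'=0$. So $w$ agrees on a piece of $S$ with an infinitesimal rigid motion of $\R^3$. Rigid motions solve \eqref{eq:lin} with zero stress. By Lemma \ref{lem:cauchy}(i) and analytic continuation, $Dw=0$ and $q=0$ on the connected set $\Omega\setminus K$.

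The linearised friction law now reads $\beta w=g_B$. Thus $w$ vanishes on an open part of $B$. A rigid motion that vanishes on a piece of surface is zero, so $w=0$ on $\Omega\setminus K$ and $g_B=0$. Finally, $g=-\dv\sigma[w,q]$ with $(w,q)$ supported in $K$. Integration by parts gives the last claim.
\end{proof}

\subsection{Interior jets}
\begin{lemma}\label{lem:jets}
Let $\V\subset\U$ be nonempty and open, and let $k\geq0$. Let $x_s$ be a point inside the ice that depends smoothly on $s\in\V$. There is $s\in\V$ such that every $k$-jet at $x_s$ of a local solution of \eqref{eq:lin} equals $j^k(u'[\varphi])(x_s)$ for some $\varphi\in\X$.
\end{lemma}

\begin{proof}
The rank of $\varphi\mapsto j^k(u'[\varphi])(x_s)$ is maximal on an open subset of $\V$, and there the ranges form a smooth vector bundle. By Lemma \ref{lem:dense} we can choose $s_0\in\U^*$ in this subset. Let
\[
\ell(v)=\sum_{|\alpha|\le k}c_\alpha\cdot\partial^\alpha v(x_{s_0})
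\]
annihilate the range at $s_0$. We must show that $\ell(v_*)=0$ for every local solution $v_*$.

Extend the $c_\alpha$ smoothly in $s$, so that the corresponding functionals at $x_s$ satisfy $\ell_s(u_s'[\psi])=0$ for all $\psi$. Let $\X_0$ be the kernel of the derivative of $s\mapsto(x_s,(c_\alpha(s))_\alpha)$ at $s_0$. It has finite codimension, and differentiation at $s_0$ gives
\begin{equation}\label{eq:ell}
\ell(u''[\varphi,\psi])=0,\qquad\varphi\in\X_0,\ \psi\in\X.
\end{equation}

We now replace $\ell$ by a load. Let $K$ be a small closed ball centred at $x_{s_0}$, inside the domain of $v_*$, and let $O$ be its interior. The velocities that solve \eqref{eq:lin} in $O$ are characterised by $\dv v=0$ and $\operatorname{curl}\dv(\sC Dv)=0$. Those in $H^{-2}(O)$ form a closed subspace consisting of smooth functions. By the closed graph theorem, $|\ell(v)|\le C\|v\|_{H^{-2}(O)}$ on this subspace. The Hahn--Banach theorem gives $g\in H^2_0(O)\subset C^{0,1/2}$ such that $L(v)=\int g\cdot v$ equals $\ell(v)$ for all solutions near $K$. In particular $L(u'[\psi])=0$ for all $\psi$.

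Let $O'\Subset\Omega$ be a ball containing $K$. In $O'$, the field $u''[\varphi,\psi]$ solves \eqref{eq:lin} with the body force
\[
\dv\big(\tau''(Du)[Du'[\varphi],Du'[\psi]]\big).
\]
Let $v_0$ solve the same system in $O'$ with zero Dirichlet data. Then $\ell-L$ annihilates $u''[\varphi,\psi]-v_0$, so Schauder estimates give
\[
|(\ell-L)(u''[\varphi,\psi])|\le C\|v_0\|_{C^k(K)}\le C\|u'[\varphi]\|_{C^{k+3}(\overline{O'})}\|u'[\psi]\|_{C^{k+3}(\overline{O'})}.
\]
To bound the right side, apply \eqref{eq:first} to arbitrary smooth body forces supported in a ball slightly larger than $O'$. By the energy estimate and regularity near $S$, the bracket in \eqref{eq:first} is bounded by a constant times the $L^2$ norm of the force. By duality and interior estimates,
\[
\|u'[\varphi]\|_{C^{k+3}(\overline{O'})}\le C\|\varphi\|_{L^2}.
\]
Together with \eqref{eq:ell}, this verifies the hypotheses of Lemma \ref{lem:second}. Hence $\ell(v_*)=L(v_*)=0$.
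\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
We treat the three properties separately. Since $\X$ is separable, any family of balls has a countable subfamily with the same union.

(N1) Take a ball $\V\subset\U$ and a point $x_0$ that lies inside the ice for all $s\in\V$. By Lemmas \ref{lem:jets} and \ref{lem:cauchy}(iii), the map $s\mapsto j^2u_s(x_0)$ is somewhere a submersion into the space of divergence-free $2$-jets. Its image contains an open set, on which the polynomial $F$ is not identically zero by Lemma \ref{lem:F}. So the analytic function $s\mapsto F[u_s](x_0)$ is not identically zero on $\V$. It vanishes wherever (N1) fails.

(N3) Take a small rational disc and a nonzero tangential field $g_B\in C^{1,1/2}(B)$ supported above it. Put $g=0$. The function $s\mapsto L(u_s)$ is analytic, and it vanishes if $u_s=0$ on this part of $B$. If it vanished on a ball, Lemmas \ref{lem:dense} and \ref{lem:second} would give $g_B=0$.

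(N2) Suppose that $u_s$ satisfies (N1) and has a sliding surface in $\Omega$. By Lemma \ref{lem:F}(ii), there are $k\geq1$ and a point $(y_0,z_0)$ of this surface, with $y_0$ rational, such that
\begin{equation}\label{eq:branch}
\partial_z^{k-1}F[u_s]=0\neq\partial_z^kF[u_s]
\end{equation}
on the surface near that point.

Fix $k$ and $y_0$, and consider all $(s,z)$ for which \eqref{eq:branch} holds at the interior point $(y_0,z)$. We apply Lemma \ref{lem:forward}(ii) and the implicit function theorem near each such pair. This gives a ball $\V$, a disc $O\ni y_0$, an interval $I$ and an analytic function $h:\V\times O\to I$, whose graph is the zero set of $\partial_z^{k-1}F[u_s]$ in $\V\times O\times I$. Countably many of the sets $\V\times I$ cover all these pairs. For each of them put $n=(-\nabla_yh,1)$ and
\[
H(s,y)=\big(u_s\cdot n,\ n\cdot(Du_s)(u_s\times n)\big)\big|_{z=h(s,y)}.
\]
This function is analytic on $\V\times O$. For the $s$ with which we started, one of these countably many functions $H(s,\cdot)$ vanishes near $y_0$, hence on $O$. It remains to show that no $H$ vanishes on all of $\V\times O$. A suitable component of $H(\cdot,y)$, for a suitable $y$, is then the function required in the definition of a thin set.

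Suppose that $H\equiv0$. If $u_s(y,h(s,y))$ also vanishes identically, differentiation shows that the values $u'[\varphi](y_0,h(s,y_0))$ are all multiples of $\partial_zu_s$. This contradicts Lemma \ref{lem:jets} with $k=0$. So, after shrinking $\V$, there is $y_1\in O$ such that $u_s\neq0$ at $x_s=(y_1,h(s,y_1))$ for all $s\in\V$. Choose $s$ by Lemma \ref{lem:jets} with $k=3$. Differentiating $H=0$ in the direction $\varphi$ gives, with $v=u'[\varphi]$,
\begin{equation}\label{eq:count}
\big(v\cdot n,\ n\cdot(Dv)(u\times n)+n\cdot(Du)(v\times n)\big)\big|_{z=h}=\mathcal P\big(\partial_sh[\varphi]\big).
\end{equation}
Here $\mathcal P$ is a linear differential operator of order one in $y$, from scalar functions to pairs of functions.

Since $u\times n\neq0$ near $x_s$, Lemma \ref{lem:cauchy}(ii) shows that the left side of \eqref{eq:count} can be any pair of analytic germs as $v$ ranges over local solutions. Its $2$-jet at $y_1$ depends only on $j^3v(x_s)$. By the choice of $s$, these $2$-jets fill a space of dimension $2\cdot6=12$ as $\varphi$ ranges over $\X$. But the $2$-jet of the right side is a linear function of the $3$-jet of $\partial_sh[\varphi]$ at $y_1$, which lies in a space of dimension $10$. This contradiction completes the proof.
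\end{proof}

Finally, we recall why thin sets are negligible. Let $G$ be analytic and not identically zero on a ball. Its zero set is nowhere dense. Let $\mu$ be a Gaussian measure with full support, and fix a countable subset of its Cameron--Martin space that is dense in $\X$. At each zero of $G$ there is a first nonvanishing derivative. So the zero set is covered by the countably many sets $\{G_1=0,\ \partial_eG_1\neq0\}$, where $e$ is in the fixed subset and $G_1$ is an iterated derivative of $G$ in directions from it. Each of these sets meets every line parallel to $e$ in a countable set. The conditional measures of $\mu$ on these lines are nondegenerate Gaussians, so the set is $\mu$-null.

\end{document}
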